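\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}

\title{Canonical partition functions: ideal Gentile gases, their mixtures,
and the classification of unimodular statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The statistics of an ideal gas is fixed by a series $F(t)=1+f_1t+f_2t^2+\cdots$,
where $f_n$ is the weight of a state holding $n$ particles. For Bose, Fermi, and
Gentile gases, the canonical partition function is known to be a combination of
$S$-functions with coefficients $0$ and $\pm1$, and to remain so when particles of
any permutation symmetry are added to the gas. In this paper, by means of the theory
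of regular matroids, we find all statistics with this property. They are
$F=(1-w^a)/(1-w^b)$, with $w=\pm t^d$ and $a$, $b$ coprime. For each of them we give
every coefficient, with its sign, by a spanning-tree rule. For every other statistics
with integer weights, there are coefficients that grow exponentially with the particle
number. Equivalently, we classify the infinite unitriangular Toeplitz matrices that
are totally unimodular.
\end{abstract}

\section{Introduction}

In the canonical ensemble, the occupation numbers of an ideal quantum gas are tied
together by the fixed number of particles, so the partition function does not
factorize. It is, however, a symmetric function of the Boltzmann factors
$x_i=e^{-\beta\varepsilon_i}$. Zhou and Dai \cite{ZD} used this fact to expand it in
$S$-functions (Schur functions) $s_\lambda$. A Bose or Fermi gas gives one
$S$-function. A Gentile gas \cite{Gentile}, in which a state holds at most $q$
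particles, gives a combination whose coefficients they obtain by inverting the Kostka
matrix. In their examples all the coefficients are $0$ or $\pm1$. This is now known to
hold in general, and to persist when the partition function is multiplied by any
$s_\mu$ \cite{Grinberg}, that is, when particles of permutation symmetry $\mu$ are mixed
into the gas.

We call a statistics \emph{unimodular} if the coefficients are $0$ or $\pm1$ for every
particle number and every $\mu$. In this paper, we determine all unimodular statistics
and calculate their canonical partition functions. A state holding $n$ particles may
have any real weight $f_n$, with $f_0=1$, and we write $F(t)=\sum_nf_nt^n$. No maximum
occupation number is assumed, and $F$ is not assumed to be rational or convergent.

First, we calculate the canonical partition function, for all $\mu$, when
\begin{equation}
F(t)=\frac{1-w^a}{1-w^b},\qquad w=\sigma t^d,\qquad \sigma=\pm1,\qquad
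a,b,d\in\{1,2,\dots\},\qquad \gcd(a,b)=1. \label{family}
\end{equation}
This family contains the Bose, Fermi, and Gentile gases. It also contains, for
instance, the gas in which every occupation number except $1$ is allowed. Each
coefficient is read off from one graph, and no matrix has to be inverted.

Second, we prove that there is no other unimodular statistics. This is the main result
(Theorem \ref{main}). Outside the family (\ref{family}) the coefficients take infinitely
many values, and for integer weights some of them grow exponentially. In particular,
among gases with nonnegative weights, $f_1\ne0$, and a finite maximum occupation number,
unimodularity characterizes the Gentile gases. The proof rests on Seymour's structure
theory of regular matroids \cite{Seymour}.

The $S$-function has often been used in the study of generalized statistics. Examples
are the partition function of parastatistics \cite{Chaturvedi} and the comparison of
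occupation rules with permutation symmetries \cite{Unified,NoGo}. In mathematics, the
Gentile partition function is known as the modular complete \cite{DW}, truncated
homogeneous \cite{FM}, or Petrie \cite{Grinberg} symmetric function. Grinberg
\cite{Grinberg} and Fu and Mei \cite{FM} found its coefficients explicitly, and
Ref.~\cite{Cheng} describes them by cores and rim hooks. Combinatorial rules for the
product with $s_\mu$ are the subject of Refs.~\cite{JJL,WEKS}, and skew versions are
studied in Ref.~\cite{JL}. These rules concern the case $b=1$, $w=t$ of
Eq.~(\ref{family}). The extension of the Petrie function to an arbitrary series $F$ was
proposed by Postnikov \cite[Sec.~5]{Grinberg}.

Two other results are close to ours. Hidaka and Itoh \cite{HI} used unimodular systems
of vectors to show that $S$-functions take only the values $0$ and $\pm1$ at the
primitive $n$th roots of unity, if $n$ has at most two distinct odd prime factors. The
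Edrei--Thoma theorem \cite{Edrei,Thoma} lists the series $F$ for which all the
coefficients considered here are nonnegative. Theorem \ref{main} is the counterpart of
that theorem with total unimodularity in place of total nonnegativity. To our knowledge,
no such classification has been given before.

Section \ref{review} collects the mathematical tools. Section \ref{general} treats
arbitrary weights, and Sec.~\ref{explicit} treats the family (\ref{family}). The
classification is proved in Sec.~\ref{class} and specialized to nonnegative weights in
Sec.~\ref{physical}. Section \ref{concl} concludes, and two examples are worked out in
the appendix.

\section{The $S$-function and the regular matroid: a brief review}\label{review}

In this section, we state the known results used below. General references are
Refs.~\cite{Macdonald,Oxley,Truemper}.

\textit{The $S$-function.} Let $h_n$ and $p_n$ be the complete symmetric functions and
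the power sums, so that $\sum_{n\ge0}h_nt^n=\exp\sum_{n\ge1}p_nt^n/n$, and put $h_n=0$
for $n<0$. The functions $h_1,h_2,\dots$ are algebraically independent. For integer
partitions $\lambda$, $\mu$ with at most $\ell$ parts,
\begin{equation}
s_{\lambda/\mu}=\det\left(h_{\lambda_i-\mu_j-i+j}\right)_{1\le i,j\le\ell},
\qquad s_\lambda=s_{\lambda/\emptyset}. \label{JT}
\end{equation}
The determinant vanishes unless $\mu\subseteq\lambda$. We need two forms of the Cauchy
identity \cite[Secs.~I.4, I.5]{Macdonald}:
\begin{align}
s_\mu(x)\prod_i\sum_{n\ge0}h_n(y)x_i^n&=\sum_\lambda s_{\lambda/\mu}(y)s_\lambda(x),
\label{C1}\\
\sum_\lambda s_\lambda(x)s_\lambda(y)z^{|\lambda|}
&=\exp\sum_{n\ge1}\frac{p_n(x)p_n(y)}{n}z^n. \label{C2}
\end{align}

\textit{The matroid of a matrix.} The rows and columns of a real matrix $K$ are called
its \emph{lines}. For finite $K$, let $M(K)$ be the matroid of linear dependence of the
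columns of $(\mathbf 1\,|\,K)$. The columns of the unit matrix $\mathbf 1$ are labeled
by the rows of $K$, so the elements of $M(K)$ are the lines of $K$. A submatrix of $K$
gives a minor of the matroid $M(K)$, and the transpose of $K$ gives its dual.

A matrix is \emph{totally unimodular} if all its finite square submatrices have
determinant $0$ or $\pm1$. In that case $M(K)$ is called \emph{regular}. By Cramer's
rule, the linear dependence on a circuit (a minimal dependent set) can then be scaled to
have coefficients $\pm1$. A matroid is \emph{graphic} if its circuits are the cycles of
a graph, and \emph{cographic} if they are the minimal nonempty edge cuts. The graph can
be taken connected. These two classes are dual to each other and are closed under taking
minors.

\textit{The connectivity.} Divide the lines of $K$ into two sets $X$ and $Y$. Write
$X_r$, $Y_r$ for their rows and $X_c$, $Y_c$ for their columns. The connectivity of this
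division is
\begin{equation}
\kappa=\rank K[X_r,Y_c]+\rank K[Y_r,X_c]. \label{kappa}
\end{equation}
For finite $K$ it equals $\rank X+\rank Y-\rank M(K)$, with ranks taken in $M(K)$, so it
depends only on the matroid. A matroid is \emph{$3$-connected} if it has no division with
$\kappa\le1$ and $|X|,|Y|>\kappa$. We also use Eq.~(\ref{kappa}) for infinite matrices,
where the rank is the supremum of the ranks of the finite submatrices.

\textit{Seymour's theorems.} There are two particular regular matroids $R_{10}$ and
$R_{12}$, with $10$ and $12$ elements, for which the following statements hold
(Ref.~\cite{Seymour}; see also Chaps.~10 and 11 of Ref.~\cite{Truemper}, in particular
Sec.~11.3).
\begin{itemize}
\item[(S1)] A $3$-connected regular matroid with no $R_{12}$ minor is graphic, cographic,
or isomorphic to $R_{10}$.
\item[(S2)] $R_{12}$ has a division into two sets of six elements with the following
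property. Whenever $R_{12}$ is a minor of a regular matroid $M$, this division extends to
a division of all the elements of $M$ with $\kappa=2$.
\end{itemize}

\textit{Kronecker's theorem.} If the Hankel matrix $(g_{i+j})_{i,j\ge0}$ has finite rank
$k$, then $\sum_ng_nt^n$ is a rational function whose reduced denominator has degree at
most $k$ \cite[Chap.~XV]{Gantmacher}.

\section{The canonical partition function of ideal gases with arbitrary weights}
\label{general}

In this section, we express the coefficients as subdeterminants of one Toeplitz matrix.

The canonical partition function of $N$ particles with statistics $F$ is
\begin{equation}
Z_F(\beta,N)=\sum_{n_1+n_2+\cdots=N}\ \prod_if_{n_i}x_i^{n_i},\qquad
x_i=e^{-\beta\varepsilon_i}.
\end{equation}
As in Ref.~\cite{ZD}, the $x_i$ are regarded as infinitely many independent variables.
Now add $|\mu|$ particles of another species, which occupy the same levels and whose
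wave function has permutation symmetry $\mu$. They are bosons if $\mu$ is one row and
fermions if $\mu$ is one column. The partition function of the mixture is
\begin{equation}
Z_F(\beta,N;\mu)=s_\mu(x)\,Z_F(\beta,N),
\end{equation}
and $\mu=\emptyset$ gives the pure gas.

Put $f_n=0$ for $n<0$, and let $T=T(F)=(f_{i-j})_{i,j\in\mathbb Z}$. A \emph{section} of
$T$ is a principal submatrix on a finite interval of indices. The section on
$\{0,\dots,n-1\}$ is denoted by $T_n$. The expansion in the next theorem is known
\cite[Sec.~5]{Grinberg}, and the three further statements are elementary.

\begin{theorem}\label{toeplitz}
The canonical partition function of the mixture is
\begin{equation}
Z_F(\beta,N;\mu)=\sum_{|\lambda|=|\mu|+N}Q_{\lambda/\mu}\,s_\lambda(x),\qquad
Q_{\lambda/\mu}=\det T[I,J], \label{Q}
\end{equation}
where $I=\{\lambda_k+\ell-k\}_{k=1}^\ell$, $J=\{\mu_k+\ell-k\}_{k=1}^\ell$, and
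$\lambda$, $\mu$ have at most $\ell$ parts. Moreover:
\begin{itemize}
\item[(a)] $F$ is unimodular if and only if $T$ is totally unimodular.
\item[(b)] The product of two nonzero coefficients with particle numbers $N$ and $N'$ is
a coefficient with particle number $N+N'$.
\item[(c)] If one of $F(t)$, $F(-t)$, $F(t^d)$, $1/F(t)$ is unimodular, then all are.
\end{itemize}
\end{theorem}

\begin{proof}
Apply the ring homomorphism $h_n(y)\mapsto f_n$ to Eqs.~(\ref{JT}) and (\ref{C1}), and
take the terms of degree $|\mu|+N$ in $x$. This gives Eq.~(\ref{Q}).

A common translation of $I$ and $J$ does not change $T[I,J]$, and every set of $\ell$
nonnegative integers has the form $\{\lambda_k+\ell-k\}$. Hence every nonzero
subdeterminant of $T$ is a coefficient, with $N=\sum_{i\in I}i-\sum_{j\in J}j$. This
proves (a). For large $L$, the matrix $T[I\cup(I'+L),J\cup(J'+L)]$ is block triangular
with diagonal blocks $T[I,J]$ and $T[I',J']$. This proves (b).

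The substitution $t\to-t$ changes the signs of some lines. The substitution $t\to t^d$
gives a direct sum of $d$ copies of $T$, one for each residue modulo $d$. Finally,
$T_n(1/F)=T_n(F)^{-1}$ and $\det T_n=1$, so by Jacobi's identity these two matrices have
the same subdeterminants up to sign. This proves (c).
\end{proof}

\section{The canonical partition function of ideal gases with $F=(1-w^a)/(1-w^b)$}
\label{explicit}

In this section, we evaluate all the coefficients for the family (\ref{family}).

Write the sets in Eq.~(\ref{Q}) as $I=\{i_1<\dots<i_\ell\}$ and $J=\{j_1<\dots<j_\ell\}$,
and choose $n$ larger than all their elements. Form a directed graph $G_{\lambda/\mu}$
with vertices $0,\dots,n-1$ and a root $*$, where $*$ stands for every integer $\ge n$.
Its edges $E_0,\dots,E_{n-1}$ are
\begin{equation}
E_{i_k}:\ j_k\to j_k+ad\quad(1\le k\le\ell),\qquad\qquad
E_i:\ i\to i+bd\quad(i\notin I).
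\end{equation}

\begin{theorem}\label{tree}
Let $F$ be given by Eq.~(\ref{family}). If $G_{\lambda/\mu}$, with directions ignored, is
not a tree, then $Q_{\lambda/\mu}=0$. If it is a tree, then $d$ divides $N$ and
\begin{equation}
Q_{\lambda/\mu}=\sigma^{N/d}(-1)^{\rho}\sgn\pi. \label{rule}
\end{equation}
Here $\rho$ is the number of edges pointing away from the root, and $\pi$ is the
permutation of $\{0,\dots,n-1\}$ that sends $i$ to the end of $E_i$ farther from the root.
In particular, $F$ is unimodular.
\end{theorem}

\begin{proof}
First let $F=A/B$ for any polynomials with $A(0)=B(0)=1$. Let $W$ be the matrix $T_n(B)$
with column $i_k$ replaced by column $j_k$ of $T_n(A)$, for each $k$. Then $T_n(B)^{-1}W$
is the unit matrix with column $i_k$ replaced by column $j_k$ of $T_n(F)$. Since
$\det T_n(B)=1$,
\begin{equation}
\det T[I,J]=\det W. \label{W}
\end{equation}

For $\sigma=1$, take $A=1-t^{ad}$ and $B=1-t^{bd}$. Column $i$ of $W$ has $+1$ at the tail
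of $E_i$ and $-1$ at its head, and there is no row for the root. A graph with $n+1$
vertices and $n$ edges that is not a tree contains a cycle. The columns of a cycle are
linearly dependent, so in that case $\det W=0$.

A nonzero term of $\det W$ assigns to each edge one of its ends, and uses each nonroot
vertex exactly once. For a tree, removing nonroot leaves one at a time shows that $\pi$ is
the only such assignment. The entry selected in column $i$ is $-1$ exactly when $E_i$
points away from the root. Hence $\det W=(-1)^\rho\sgn\pi$.

Each nonzero term of $\det T[I,J]$ is, up to sign, a product of weights whose indices are
multiples of $d$ and add up to $N$. Thus $d$ divides $N$ whenever $Q_{\lambda/\mu}\ne0$,
and passing to $\sigma=-1$ multiplies the determinant by $(-1)^{N/d}$.
\end{proof}

The proof is the classical argument for incidence matrices of graphs. For the matrices
that occur in the Gentile case, a tree criterion goes back to Gordon and Wilkinson
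\cite{GW}, and a sign rule of the type (\ref{rule}) is given in Ref.~\cite{WEKS}.

Theorem \ref{tree} also determines the number $D(N)$ of $S$-functions that occur in
$Z_F(\beta,N)$, because it gives $D(N)=\sum_{|\lambda|=N}Q_{\lambda/\emptyset}^2$. Take
$d=1$. Expanding $\ln F$ shows that $h_n\mapsto f_n$ sends $p_n$ to
$\sigma^n(b\,[b\mid n]-a\,[a\mid n])$, where a bracket is $1$ if the divisibility holds
and $0$ otherwise. Substituting this for both sets of variables in Eq.~(\ref{C2}) gives
\begin{equation}
\sum_{N\ge0}D(N)z^N=\frac{(1-z^{ab})^2}{(1-z^a)^a(1-z^b)^b}. \label{count}
\end{equation}
For the Gentile gas, $D(N)=\binom{\lfloor N/(q+1)\rfloor+q-1}{q-1}$. This agrees with the
coefficient vectors for $N=3,4,5$ in the appendix of Ref.~\cite{ZD}.

\section{The classification of unimodular statistics}\label{class}

In this section, we prove that Theorem \ref{tree} covers every unimodular statistics.

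\begin{theorem}\label{main}
For a real formal power series $F$ with $F(0)=1$, the following are equivalent.
\begin{itemize}
\item[(i)] The coefficients $Q_{\lambda/\mu}$ take only finitely many values.
\item[(ii)] Every $Q_{\lambda/\mu}$ is $0$ or $\pm1$; that is, $T(F)$ is totally
unimodular.
\item[(iii)] $F$ belongs to the family (\ref{family}).
\end{itemize}
If the weights are integers and (iii) fails, then there is $N_0\ge1$ such that, for every
$m\ge1$, some coefficient with particle number $mN_0$ has absolute value at least $2^m$.
\end{theorem}

\begin{proof}
Theorem \ref{tree} shows that (iii) implies (ii), and clearly (ii) implies (i). By
Theorem \ref{toeplitz}(b), all positive powers of a nonzero coefficient are coefficients.
This shows that (i) implies (ii). It also gives the last assertion once the equivalence is
established, since an integer other than $0$, $\pm1$ has absolute value at least $2$.

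It remains to deduce (iii) from (ii). The series $F=1$ is the case $a=b=1$, so let
$F\ne1$. By Theorem \ref{toeplitz}(c), we may assume that
\begin{equation}
\gcd\{k\ge1:\ f_k\ne0\}=1. \label{gcd}
\end{equation}
Denote the rows and columns of $T$ by $r_i$ and $c_i$. A \emph{short relation} is an
identity $v=Fu$, where $u$ and $v$ are nonzero real Laurent polynomials with at most four
terms in total. A \emph{thin division} is a division $(X,Y)$ of all the lines of $T$ with
$\kappa\le2$ and $|X|,|Y|>\kappa$. Steps 1--3 together show that $F$ has a short relation.
Step 4 then determines $F$.

\medskip\noindent
\textit{Step 1. If $F$ has no short relation, then for all large $n$ the matroid $M(T_n)$
is neither graphic nor cographic.}

Consider polynomials $u$, $v$ with coefficients $0$, $\pm1$, with $u(0)\ne0$, and with at
most four terms in total. There is a positive integer $C$ such that
$v\equiv Fu\pmod{t^m}$ is impossible for such a pair when $m>C$. Otherwise, take a
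sequence of such pairs with $m\to\infty$, and pass to a subsequence in which each
coefficient is eventually constant. The limit has at most four terms, has $u(0)\ne0$, and
satisfies $v=Fu$. It is therefore a short relation.

A circuit of $M(T_n)$ is the support of a congruence $v\equiv Fu\pmod{t^n}$, where
$u\ne0$ and $v$ have degree less than $n$ and coefficients $0$, $\pm1$. Since $f_0=1$, the
polynomials $u$ and $v$ have the same lowest exponent $k$. If the circuit has at most four
elements, division by $t^k$ shows that $n-k\le C$. So all circuits with at most four
elements lie in one set of at most $2C$ lines, namely those with index at least $n-C$.

Suppose that $M(T_n)$ is cographic. It has $2n$ elements and rank $n$, so the
corresponding connected graph has $2n$ edges and $n+1$ vertices. The degrees add up to
$4n$, and hence more than $n/5$ vertices have degree at most four. The nonloop edges at
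such a vertex form a nonempty edge cut, which contains a circuit of $M(T_n)$ with at most
four elements. Each of these vertices is therefore an end of one of at most $2C$ fixed
edges. This gives $n/5<4C$. Thus $M(T_n)$ is not cographic for $n\ge20C$.

Reversing the order of the rows and of the columns of $T_n$ gives its transpose. So
$M(T_n)$ is isomorphic to its dual, and for $n\ge20C$ it is not graphic either.

\medskip\noindent
\textit{Step 2. If some $M(T_n)$ is neither graphic nor cographic, then $T$ has a thin
division.}

Let $K_n$ be the section on $\{-n,\dots,n\}$. Given a division of the lines of $K_n$ for
each large $n$, we can pass to a subsequence in which each line eventually stays on one
side. This defines a limit division of $T$. An upper bound on $\kappa$ passes to the
limit, because the ranks in Eq.~(\ref{kappa}) are detected by finite submatrices.

Suppose first that some $M(K_n)$ has an $R_{12}$ minor. The same minor, on the same twelve
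lines, occurs in all later $M(K_n)$. By (S2), we obtain a limit division with
$\kappa\le2$ and at least six lines on each side. It is thin.

Suppose now that no $M(K_n)$ has an $R_{12}$ minor. Fix $m\ge3$ such that $M(K_m)$ is
neither graphic nor cographic, and call the lines of $K_m$ \emph{marked}. We claim that
every finite submatrix $K$ of $T$ containing $K_m$ has a division with $\kappa\le1$ and at
least two marked lines on each side. There are only finitely many marked lines, so a limit
of these divisions for $K=K_n$ is thin.

We prove the claim by induction on the number of lines of $K$. The matroid $M(K)$ is
neither graphic nor cographic, has more than ten elements, and has no $R_{12}$ minor. By
(S1), it has a division $(X,Y)$ with $\kappa\le1$ and $|X|,|Y|>\kappa$. If each side has
at least two marked lines, we are done. So let $X$ contain at most one. A marked line in
$X$ meets a line of $Y$ in a nonzero entry, because $r_i$ and $c_i$ are marked together
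and meet in the entry $f_0=1$.

If $\kappa=0$, then $X$ has no marked line. Delete $X$, apply the induction hypothesis,
and put all of $X$ back on one side. This does not change the connectivity.

If $\kappa=1$, choose a line $e\in X$ that meets a line of $Y$ in a nonzero entry, taking
the marked line of $X$ if there is one. One block in Eq.~(\ref{kappa}) is zero and the
other has rank one. Hence every line of $X$, restricted to $Y$, is zero or a multiple of
$e$. Delete the nonempty set $X\setminus\{e\}$, apply the induction hypothesis, and put
the deleted lines back on the side of $e$. The opposite side is contained in $Y$, so again
the connectivity does not change. This proves the claim.

\medskip\noindent
\textit{Step 3. If $T$ has a thin division $(X,Y)$, then $F$ has a short relation.}

\emph{Case 1: one side, say $X$, is finite.} Put
\[
k=|X_c|-\rank T[Y_r,X_c],\qquad k'=|X_r|-\rank T[X_r,Y_c].
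\]
Then $k+k'=|X|-\kappa>0$. The reflection $r_i\leftrightarrow c_{-i}$ preserves the entries
of $T$ and exchanges $k$ and $k'$. So we may assume that $2k\ge|X|-\kappa$, and in
particular that $k\ge1$.

The Laurent polynomials $u$ supported on $X_c$ for which $Fu$ is supported on $X_r$ form a
space of dimension $k$. Its nonzero members have exactly $k$ different lowest exponents
$o_1<\dots<o_k$. Since $u$ and $Fu$ have the same lowest exponent, both $c_{o_j}$ and
$r_{o_j}$ lie in $X$ for every $j$. Choose $u$ with lowest exponent $o_k$. The pair $u$,
$Fu$ has no term on the $2(k-1)$ lines with indices $o_1,\dots,o_{k-1}$. Its total number
of terms is therefore at most
\[
|X|-2(k-1)\le\kappa+2\le4 .
\]

\emph{Case 2: both sides are infinite.} Let $k\ge0$ satisfy $f_k\ne0$. Then $c_j$ and
$r_{j+k}$ lie on the same side for all but finitely many $j$. Otherwise, we could choose
three exceptional values of $j$, more than $k$ apart, with the three columns $c_j$ on one
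side. These columns and the three rows $r_{j+k}$ would form a triangular matrix with
diagonal entries $f_k$, giving $\kappa\ge3$.

Apply this to $k=0$ and to finitely many positive $k$ with greatest common divisor $1$,
which exist by Eq.~(\ref{gcd}). For each of these $k$ and all large $|j|$, the lines
$c_j$, $r_{j+k}$, and $c_{j+k}$ lie on the same side. Among the sums of these $k$, with
repetitions allowed, there are two consecutive integers $L$ and $L+1$. For large $j$, both
$c_j$ and $c_{j+1}$ thus lie on the side of $c_{j+L+1}$. The same argument works in the
negative direction. So there is $j_0$ such that all lines with index $\ge j_0$ lie on one
side, and all lines with index $\le-j_0$ lie on one side. These two sides are different,
because $X$ and $Y$ are both infinite. Taking the rows $r_i$ and the columns $c_{-j}$, we
obtain
\begin{equation}
\rank\,(f_{i+j})_{i,j\ge j_0}\le2. \label{hankel}
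\end{equation}

The coefficients of $1/F$ satisfy Eq.~(\ref{hankel}) too. Indeed, $(\mathbf 1\,|\,K_n)$
and $(K_n^{-1}\,|\,\mathbf 1)$ have the same column dependences. Hence exchanging the
labels $r_i$ and $c_i$ turns our division into one with $\kappa\le2$ on every section
$K_n^{-1}$ of $T(1/F)$.

By Kronecker's theorem, applied to the tails of $F$ and $1/F$, we have $F=A/B$ in lowest
terms, with $A(0)=B(0)=1$ and with $A$ and $B$ of degree at most two. The coefficients of
$F$ and of $1/F$ lie in $\{0,\pm1\}$ and eventually obey linear recurrences, so they are
eventually periodic. Thus $A$ and $B$ divide some $1-t^m$ in $\mathbb Q[t]$, and
\[
A,B\in\{1,\ 1\pm t,\ 1\pm t^2,\ 1\pm t+t^2\}.
\]
The relation $A=FB$ is short unless one of $A$, $B$ has three terms and the other is not
$1$. The substitutions $F\to1/F$ and $t\to-t$ preserve unimodularity and the existence of
a short relation. So we may assume that $A=1+t+t^2$, which leaves five choices of $B$.

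For $B=1-t$ and for $B=1-t+t^2$, we have $f_1=2$. For $B=1-t^2$, we have $f_2=2$. For
$B=1+t^2$, we have $F=1+t-t^3+t^5-\cdots$ and
\[
\det T[\{1,3,4\},\{0,1,3\}]=\det\begin{pmatrix}1&1&0\\-1&0&1\\0&-1&1\end{pmatrix}=2 .
\]
These four choices contradict (ii). The last choice, $B=1+t$, gives the short relation
$1-t^3=F\cdot(1-t^2)$.

\medskip\noindent
\textit{Step 4. If $F$ has a short relation $v=Fu$, then (iii) holds.}

Dividing by the common lowest term, we may assume that $u$ and $v$ are polynomials with
constant term $1$. Conditions (ii), (iii), and (\ref{gcd}) are unchanged by $F\to1/F$. So
it is enough to consider two cases: $u=1$, or both $u$ and $v$ have two terms.

Let $u=1$. If $F$ has two terms, then $F=1+w=(1-w^2)/(1-w)$ with $w=\pm t$. Otherwise,
$F=1+\xi t^i+\eta t^j$ with $0<i<j$ and $\xi,\eta=\pm1$. The coefficients of $1/F$ are
bounded, so $F$ has no zero in $|t|<1$. The product of the zeros has modulus $1$, so all
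of them lie on the unit circle. Since $F$ is real, it follows that $t^jF(1/t)=\eta F(t)$.
Comparing terms gives $j=2i$ and $\eta=1$. Thus $F=(1-w^3)/(1-w)$ with $w=\xi t^i$.

In the second case, after inverting $F$ if necessary,
\[
F=\frac{1-\xi t^a}{1-\eta t^b},\qquad a\le b,
\]
with nonzero real $\xi$ and $\eta$. By Eq.~(\ref{gcd}), $\gcd(a,b)=1$. Suppose that
$a=b=1$. Then $\xi\ne\eta$, and $f_k=(\eta-\xi)\eta^{k-1}$ for $k\ge1$ forces
$\eta-\xi=\pm1$ and $\eta=\pm1$. The same argument for $1/F$ forces $\xi=\pm1$, which is
impossible. Hence $a<b$. Then $f_a=-\xi$ and $f_b=\eta$, so $\xi,\eta=\pm1$.

Use Eq.~(\ref{W}) with $n=a+b$, $I=\{a,\dots,a+b-1\}$, and $J=\{0,\dots,b-1\}$. The matrix
$W$ is then the Sylvester matrix of $1-\xi t^a$ and $1-\eta t^b$. As $\zeta$ runs over the
$a$th roots of $\xi$, the power $\zeta^b$ runs over the $a$th roots of $\xi^b$. Therefore
\[
\det T[I,J]=\pm\prod_{\zeta^a=\xi}(1-\eta\zeta^b)=\pm(1-\eta^a\xi^b).
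\]
This cannot be $\pm2$, so $\eta^a=\xi^b$. Put $\sigma=\xi$ if $a$ is odd. If $a$ is even,
then $b$ is odd, and we put $\sigma=\eta$. In both cases $\xi=\sigma^a$ and
$\eta=\sigma^b$. So $F$ has the form (\ref{family}) with $w=\sigma t$.
\end{proof}

\section{The unimodular gases with nonnegative weights}\label{physical}

In this section, we select the statistics whose weights can be read as statistical
weights.

\begin{theorem}\label{positive}
Let $F\ne1$ have nonnegative weights. Then $F$ is unimodular if and only if, for some
$d\ge1$,
\begin{equation}
F=1+t^d+\cdots+t^{qd}\quad(q\ge1)\qquad\text{or}\qquad
F=\frac{1+t^{ad}}{1-t^{bd}}\quad(b\text{ even},\ \gcd(a,b)=1). \label{pos}
\end{equation}
In particular, the unimodular gases with nonnegative weights and $f_1\ne0$ are the Gentile
gases, including the Fermi gas, and the gases that allow exactly the occupation numbers
$n\equiv0,1\pmod b$ with $b$ even, including the Bose gas.
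\end{theorem}

\begin{proof}
By Theorem \ref{main}, we need only examine Eq.~(\ref{family}) with $a\ne b$. There
$f_{bd}=\sigma^b$, so nonnegativity requires $\sigma^b=1$. If $b=1$, this gives the first
form, with $q=a-1$. If $b>1$, then $b$ does not divide $a$, and $f_{ad}=-\sigma^a$. Hence
$\sigma=-1$, $a$ is odd, and $b$ is even, which gives the second form. Conversely, both
forms belong to the family (\ref{family}) and have nonnegative weights. Finally,
$f_1\ne0$ means that $d=1$ and, in the second form, that $a=1$.
\end{proof}

The gases with $d=1$ are listed in Table \ref{tab}. The second form in Eq.~(\ref{pos})
describes fermionic clusters of $ad$ particles together with bosonic clusters of $bd$
particles. For $d=1$, the fermionic clusters have odd size and the bosonic clusters have
even size, as for bound states of fermions. This parity condition was not assumed, but
follows from unimodularity.

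\begin{table}[ht]
\caption{The unimodular gases with nonnegative weights: $d=1$}\label{tab}
\centering
\begin{tabular}{lll}\hline
Gas & Allowed occupation numbers & $(a,b,w)$\\\hline
Fermi & $0,1$ & $(2,1,t)$\\
Gentile & $0,1,\dots,q$ & $(q+1,1,t)$\\
Bose & all & $(1,2,-t)$\\
No single occupation & all except $1$ & $(3,2,-t)$\\
General cluster gas & $kb$ and $a+kb$, $k\ge0$ & $(a,b,-t)$, $b$ even\\\hline
\end{tabular}
\end{table}

\section{Conclusions and discussions}\label{concl}

The $S$-function expansions of the ideal Bose, Fermi, and Gentile gases are cases of one
rule, Eq.~(\ref{rule}). This rule gives the canonical partition function for every
statistics in the family (\ref{family}), every particle number, and every admixture $\mu$.
The family is complete: for any other choice of real weights, the coefficients are not
confined to $0$ and $\pm1$, or even to a finite set.

The classification uses all admixtures $\mu$. The condition for $\mu=\emptyset$ alone is
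strictly weaker, and we have not classified it. For example, for the cyclotomic polynomial
$F=\Phi_{15}$, the coefficients $Q_{\lambda/\emptyset}$ are, up to sign, values of
$S$-functions at the primitive fifteenth roots of unity. They are $0$ or $\pm1$ by
Ref.~\cite{HI}. However, the only polynomials in the family (\ref{family}) are
$1+w+\cdots+w^q$, and $\Phi_{15}=1-t+t^3-\cdots$ is not one of them. By Theorem
\ref{main}, its coefficients become unbounded once admixtures are allowed.

\appendix
\section{Appendix: Two examples of the calculation of the coefficients}

\textit{The Gentile gas with $q=2$ and $N=3$.} Here $(a,b,w)=(3,1,t)$. For
$\lambda=(1^3)$ and $\mu=\emptyset$, take $I=\{1,2,3\}$, $J=\{0,1,2\}$, and $n=4$. The
edges $E_0,\dots,E_3$ are
\[
0\to1,\qquad 0\to3,\qquad 1\to*,\qquad 2\to*.
\]
They form a tree. The permutation $\pi$ has the values $0,3,1,2$ and is even. Only $E_1$
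points away from the root. Hence $Q_{\lambda/\emptyset}=-1$, in agreement with the
expansion $s_{(2,1)}-s_{(1^3)}$ found in Ref.~\cite{ZD}.

\textit{The gas with no single occupation and $N=4$.} Here $(a,b,w)=(3,2,-t)$. For
$\lambda=(3,1)$ and $\mu=\emptyset$, take $I=\{1,4\}$, $J=\{0,1\}$, and $n=5$. The edges
$E_0,\dots,E_4$ are
\[
0\to2,\qquad 0\to3,\qquad 2\to4,\qquad 3\to*,\qquad 1\to4.
\]
They form a path. The permutation $\pi$ has the values $2,0,4,3,1$ and is odd. The edges
$E_0$ and $E_2$ point away from the root. Hence $Q_{\lambda/\emptyset}=-1$, in agreement
with
\[
Z_F(\beta,4)=\sum_ix_i^4+\sum_{i<j}x_i^2x_j^2=s_{(4)}-s_{(3,1)}+s_{(2^2)}.
\]
Equation (\ref{count}) gives $1+2z^2+3z^3+3z^4+\cdots$, so $D(4)=3$, as required.

\end{document}
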